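\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\algbox}[1]{\bigskip\noindent\fbox{\textbf{#1}}\par\medskip}
\newcommand{\field}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Prob}{\mathbb{P}}

\title{Finding a non-minority ball:\\ tight bounds for every query size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ balls has one of two hidden colors. A query is a set of $q$ balls. The answer is one ball of the color that prevails in the set, or the information that the set is evenly split. We have to point at a ball whose color is carried by at least half of all balls. We determine the order of magnitude of the number of queries needed, for every $q$.

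In the adaptive case it is $\Theta(\frac nq\log q)$, with absolute implied constants, as soon as $n$ exceeds a fixed power of $q$. Earlier algorithms use about $n$ queries or more. In the non-adaptive case it is $\Theta(n^3)$ for every odd $q\ge3$ and $\Theta(n^2)$ for every even $q\ge 4$. Our adaptive lower bound is $(1-o(1))\frac nq\log_2q$ and holds for arbitrary threshold queries. It shows that Posobin's algorithm for computing the majority function from such queries is optimal, including its leading constant.

\medskip
\noindent\textit{Keywords:} combinatorial search, majority, median, threshold queries
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider $n$ balls, each having one of two colors. The colors are hidden, and we collect information on them through queries of a prescribed type. In an \emph{adaptive} search a query may be chosen in the light of the previous answers, while in a \emph{non-adaptive} search the whole list is submitted at once. The cost of a search is its worst-case number of queries. A ball of a set $A$ is a \emph{majority ball} of $A$ if more than $|A|/2$ balls of $A$ have its color. It is a \emph{non-minority ball} if at least $|A|/2$ do, and a \emph{minority ball} if fewer do.

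In the classical majority problem a query tells whether two balls have the same color. Its exact adaptive complexity was found by Saks and Werman \cite{SW} for two colors and by Fischer and Salzberg \cite{FS} for arbitrarily many colors. Various kinds of larger queries are studied in \cite{DKW,EH,GV1,GV2}.

We work in the model of Gerbner, Keszegh, P\'alv\"olgyi, Patk\'os, Vizer and Wiener \cite{G}. A query is a set of exactly $q$ balls. The answer is a majority ball of this set, selected by an adversary, or the word \emph{tie} if there is none. Colors are never named. The task is to show a non-minority ball of the whole set. For odd $q$ this is the problem of finding a median with a device that returns a median of $q$ elements, when equal elements are allowed. Let $A_q(n)$ and $N_q(n)$ denote the adaptive and the non-adaptive complexity.

The main results of \cite{G} are $A_3(n)=\Theta(n)$ and $N_3(n)=\Theta(n^3)$. For larger queries the same paper gives
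\begin{equation}\label{eq:old}
\begin{aligned}
A_{2l+1}(n)&=O_l(n^2), &\qquad N_{2l+1}(n)&=\Omega_l(n^3),\\
A_{2l}(n)&\le n-2l+1, & N_{2l}(n)&\le n(n-2l),
\end{aligned}
\end{equation}
and conjectures that $A_{2l+1}(n)$ is linear in $n$. Chang, Gerbner and Patk\'os \cite{CGP} proved the conjecture, with a constant that grows with $l$. Thus the known adaptive algorithms use about $n$ queries or more, whereas the obvious lower bound has order $n/q$. In the non-adaptive case with odd $q\ge5$, we know of no earlier upper bound besides $\binom nq$. We close all these gaps.

The set of balls is $B=\{1,\dots,n\}$ and the coloring is $c:B\to\{0,1\}$. For $X\subseteq B$ we write $c(X)$ for the number of balls of color $1$ in $X$, and we call $X$ \emph{balanced} if $c(X)=|X|/2$. Logarithms are binary. The constants in $O$, $\Omega$ and $\Theta$ are absolute unless a subscript shows a dependence.

Our first theorem says that large queries make the problem easier, although an answer is still only one ball of unknown color.

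\begin{theorem}\label{thm:adapt}
There is an absolute constant $C$ such that for all $q\ge2$ and $n\ge Cq^8$,
\[
\frac1C\cdot\frac{n\log q}{q}\le A_q(n)\le C\cdot\frac{n\log q}{q}.
\]
\end{theorem}

The lower bound holds for much more informative queries. A \emph{threshold query} is a pair $(Q,t)$, where $Q$ is a set of at most $q$ balls and $t$ is a real number. The answer states whether $c(Q)$ is smaller than, equal to or larger than $t$. In addition, for each color present in $Q$, it shows a ball of $Q$ of this color and names the color. Taking $t=q/2$, we can simulate a query of our model.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is a $q_0$ such that for $q\ge q_0$ and $n\ge q^5$, every adaptive algorithm that finds a non-minority ball by threshold queries needs more than $(1-\varepsilon)\frac nq\log q$ queries.
\end{theorem}

Posobin \cite{P} studied the adaptive computation of the majority of $n$ bits from queries of the form ``are at least $t$ of these at most $q$ bits equal to $1$?''. He proved that the complexity lies between $\lceil n/q\rceil$ and $\lceil n/q\rceil\lceil\log(q+1)\rceil$, and asked to narrow the gap. Lecomte, Ramakrishnan and Tan \cite{LRT} proved the bound $\Omega(\frac nq\log q)$ for non-adaptive queries and $n\ge q^2$, allowing any Boolean function of $q$ bits as a query. Theorem~\ref{thm:lower} shows that Posobin's upper bound is asymptotically exact (Corollary~\ref{cor:posobin}).

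In the non-adaptive case the exponent does not grow with the query size.

\begin{theorem}\label{thm:nonadapt}
(i) If $q\ge3$ is odd, then $N_q(n)=\Theta_q(n^3)$.

(ii) If $q\ge4$ is even, then $N_q(n)=\Theta_q(n^2)$.
\end{theorem}

For $q=2$ a spanning tree of pairs determines the color classes, so $N_2(n)=\Theta(n)$.

Section~\ref{sec:algs} develops the algorithms behind both upper bounds for odd $q$. Section~\ref{sec:proofs} contains the proofs of the three theorems. In Section~\ref{sec:rem} we derive consequences for two related models and list what remains open.

\section{Algorithms}
\label{sec:algs}

In this section $q=2l+1$. We first get hold of $l$ balls of each color, as was also done in \cite{CGP}. With their help a majority query can test any threshold, and this lets us run a selection algorithm for sorted lists. The first algorithm comes from \cite{G}, and its name from \cite{CGP}.

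\algbox{Algorithm WO (Winner Out)}

\field{Input}: a set $Y$ of at least $2l$ balls.

\field{Output}: a subset of $Y$ of size $2l$, called the \emph{shell} of $Y$.

\field{Description of Algorithm WO}

Let $S$ consist of any $2l$ balls of $Y$. For each further ball $y\in Y$ in turn, query $S\cup\{y\}$, and let the new $S$ be this set without the answer. Output the final $S$. This takes fewer than $|Y|$ queries.

\medskip

To \emph{peel} a set means to compute its shell and remove it.

\begin{observation}\label{obs:peel}
(i) If the shell $S$ of $Y$ is not balanced, then all balls of $Y\setminus S$ have the majority color of $S$.

(ii) Let $S_1,\dots,S_h$ be peeled from $Y$ in this order. If $S_h$ is balanced, then so are all the $S_i$. If $S_h$ has a majority color, then the other color occurs at most $lh$ times in $Y$.

(iii) Suppose that one color exceeds the other by at least $3l$ in $Y$, and peel as long as more than $3l$ balls are left. Then more than $l$ balls remain, and they all have this color.
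\end{observation}

\begin{proof}
During Algorithm WO a balanced $S$ stays balanced. If $S$ has majority color $\gamma$, then the answer has color $\gamma$, and the new $S$ is balanced or again has majority color $\gamma$. This proves (i). By (i), everything left after the first unbalanced shell has the majority color of that shell, which gives (ii).

In (iii), if all shells are balanced, then the remainder has at most $3l$ balls and an excess of at least $3l$, so it is monochromatic. Otherwise consider the first unbalanced shell. By (i), its majority color is the majority color of the set it was peeled from, and all balls left have this color. Since the earlier shells were balanced, it is the color that is in excess in $Y$.
\end{proof}

A \emph{pair of fillers} consists of two monochromatic sets of $l$ balls each, having different colors.

\algbox{Algorithm FF (Finding Fillers)}

\field{Input}: disjoint balanced sets $S$ and $T$ with $|S|=2l$ and $|T|=2k$, where $k=40l^3$.

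\field{Output}: a pair of fillers $F_0,F_1\subseteq T$.

\field{Description of Algorithm FF}

\field{Phase 1.} Fix $a\in S$ and name the colors so that $c(a)=1$. We give every pair $\{x,y\}\subseteq T$ either an orientation or a label. An arc $x\to y$ will always mean $c(x)\le c(y)$.

Query $(S\setminus\{a\})\cup\{x,y\}$. The answer has color $\min(c(x),c(y))$. If it is $x$ or $y$, we obtain an arc. Otherwise it is a ball $b\in S$, and we query $(S\setminus\{b\})\cup\{x,y\}$. The second answer has color $\max(c(x),c(y))$: this is clear if $c(b)=0$, while if $c(b)=1$, then $c(x)=c(y)=1$. If the second answer is $x$ or $y$, we obtain an arc. Otherwise it is a ball $b'\in S$, and we label the pair with $(b,b')$. In this case
\begin{equation}\label{eq:label}
c(x)+c(y)=c(b)+c(b').
\end{equation}

\field{Phase 2.} We find a monochromatic set $U\subseteq T$ of size $3l$ without further queries. Put $D=12l^3$. There are fewer than $4l^2$ labels. If some ball $x$ lies in at least $D$ labelled pairs, then $3l$ of these have the same label. By \eqref{eq:label} their other endpoints form a suitable $U$.

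Assume now that every ball lies in fewer than $D$ labelled pairs. A ball of color $1$ has out-degree less than $k$, so every ball of out-degree at least $k$ has color $0$. Any set $Z$ of $3D$ balls of color $0$ spans at least $|Z|(|Z|-D)/2=D|Z|$ arcs, so some $z\in Z$ sends at least $D$ arcs into $Z$. It also sends arcs to at least $k-D$ balls of color $1$, so its out-degree is at least $k$. Hence at least $k-3D\ge3l$ balls have out-degree at least $k$, and we take $3l$ of them as $U$.

\field{Phase 3.} In $T\setminus U$ the color opposite to that of $U$ has excess $3l$. Observation~\ref{obs:peel}~(iii) gives $l$ balls of this color. Together with $l$ balls of $U$ they form the output.

\smallskip
Algorithm FF uses $O(l^6)$ queries, all inside $S\cup T$.

\bigskip

Suppose now that a pair of fillers is given, and name the colors so that $F_i$ has color $i$. Let $G$ be a set of at most $l+1$ balls outside the fillers, and let $1\le j\le|G|$. Query $G$ together with $l+1-j$ balls of $F_1$ and $l+j-|G|$ balls of $F_0$, and denote the answer by $r(G,j)$. Then
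\begin{equation}\label{eq:rep}
r(G,j)\text{ has color }1\iff c(G)\ge j.
\end{equation}
In particular, the colors of the balls $x\wedge y=r(\{x,y\},2)$ and $x\vee y=r(\{x,y\},1)$ are the minimum and the maximum of $c(x)$ and $c(y)$.

If we knew the color of $r(G,j)$, a binary search would give $c(G)$, as in \cite{P}. However, the adversary need not reveal it. The first part of the next observation is a substitute taken from \cite{G,CGP}. The second part will let us dispose of its awkward third outcome.

\begin{observation}\label{obs:compare}
(i) For any two balls $x,y$, at most two queries tell us one of the statements $c(x)\le c(y)$, $c(x)\ge c(y)$, $c(x)\ne c(y)$. The last outcome occurs only if $x$ and $y$ are outside the fillers.

(ii) Suppose we know that $c(x)\ne c(y)$ for two balls outside the fillers, and let $H$ be the hypothesis that $c(x)=1$ and $c(y)=0$. For any ball $z$, at most two queries either determine the color that $z$ has if $H$ is true, or prove that $H$ is true.
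\end{observation}

\begin{proof}
In (i) no query is needed if $x=y$ or if one of them belongs to a filler. Otherwise ask for $x\wedge y$ and $x\vee y$. We obtain an inequality unless $x\wedge y\in F_0$ and $x\vee y\in F_1$, and then $c(x)\ne c(y)$.

In (ii) the colors of $x$, $y$ and the fillers are known under $H$, so let $z$ be another ball. Ask for $z\wedge x$ and $z\vee y$. Under $H$ both have the color of $z$, so we are done if one of them differs from $z$. If both are $z$, then $c(y)\le c(z)\le c(x)$, which proves $H$.
\end{proof}

We use the following result of Frederickson and Johnson.

\begin{theorem}[\cite{FJ}]\label{thm:FJ}
Given $m$ sorted lists of length at most $g$, with all keys distinct, the key of any prescribed rank can be found deterministically with $O(m\log(g+1))$ comparisons.
\end{theorem}

\algbox{Algorithm SEL (Selection)}

\field{Input}: a pair of fillers $F_0,F_1$, a non-empty set $X$ disjoint from them, and an integer $g$ with $1\le g\le l$.

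\field{Output}: a ball of $X\cup F_0\cup F_1$ whose color occurs at least $|X|/2$ times in $X$.

\field{Description of Algorithm SEL}

Split $X$ into $m=\lceil|X|/g\rceil$ \emph{blocks} of size at most $g$. The algorithm consists of a main procedure, which may be interrupted by episodes.

\field{The main procedure.} For every block $G$ and $1\le j\le|G|$ introduce a formal key $(G,j)$, whose \emph{value} is $1$ if $c(G)\ge j$ and $0$ otherwise. There are $|X|$ keys, and exactly $c(X)$ of them have value $1$. We maintain a partial order $\prec$ on the keys along which the value never decreases. Initially it consists of the chains $(G,|G|)\prec\dots\prec(G,1)$.

Run the algorithm of Theorem~\ref{thm:FJ} on these chains, with rank $\lceil|X|/2\rceil$. When it compares two keys that are already related by $\prec$, reply according to $\prec$. When it compares two unrelated keys $(G,j)$ and $(G',j')$, obtain the balls $x=r(G,j)$ and $y=r(G',j')$ and apply Observation~\ref{obs:compare}~(i). If the outcome is $c(x)\ne c(y)$, start an episode. It will either finish the whole algorithm or determine $c(x)$ and $c(y)$. So if we continue, then by \eqref{eq:rep} we know an inequality between the two values. Add the corresponding relation to $\prec$, take the transitive closure, and reply accordingly.

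At the end the keys of value $0$ form a down-set of $\prec$. Hence $\prec$ has a linear extension in which they precede all keys of value $1$. Our replies agree with this linear order, so the selected key $(G,j)$ has rank $\lceil|X|/2\rceil$ in it. Its value is therefore a color that occurs at least $|X|/2$ times in $X$, and we output $r(G,j)$.

\field{Episodes.} Throughout the algorithm we store, for each block $G$, an interval of integers known to contain $c(G)$. It is $\{0,\dots,|G|\}$ at the start, and only episodes change it.

An episode begins with two balls $x,y$ of different colors, so there are two hypotheses on their colors. For each hypothesis we make a copy of the stored intervals and continue a binary search on them. A \emph{step} under a hypothesis chooses a block $G$ whose interval has at least two elements, and obtains $r(G,j)$ for a value $j$ that halves the interval. Then it applies Observation~\ref{obs:compare}~(ii) to $r(G,j)$. This either halves the interval or proves the hypothesis. The two searches take steps alternately, and if one is complete, the other goes on alone.

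If a hypothesis is proved, its intervals replace the stored ones and we return to the main procedure. If both searches are completed, then we know $c(X)$ under each hypothesis, and hence a suitable output color under each. Every combination of two colors is realized by one of $x$, $y$, a ball of $F_0$ and a ball of $F_1$. We output that ball and stop.

\field{The number of queries.} Put $P=m\lceil\log(g+1)\rceil$. The main procedure makes $O(P)$ comparisons, each with at most four queries and at most one episode. A step takes at most three queries. If an episode ends with the proof of a hypothesis under which $u$ halvings were made, then it has at most $2u+2$ steps. These halvings are kept, so the numbers $u$ add up to at most $P$ over all episodes. At most one episode ends otherwise, and it has at most $2P$ steps. Thus Algorithm SEL uses $O(P)$ queries.

\bigskip

We cannot be sure that the input of Algorithm FF is balanced; for instance, all balls may have the same color. We therefore agree that Algorithms FF and SEL are stopped if they get stuck or exceed their query bounds, and then return arbitrary objects of the required form. The next lemma repairs the output in such cases with one more query.

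Put $h=40l^2+2$. Given some answers, call $Y\subseteq B$ a \emph{witness} if $|Y|\ge 2lh$ and the following holds in every coloring consistent with the answers: a color that occurs at most $lh$ times in $Y$ occurs at most $n/2$ times in $B$.

\begin{lemma}\label{lem:witness}
Let $n>2lh$ and $1\le g\le l$. Given a witness $Y$, a non-minority ball can be found adaptively with
\[
h|Y|+O\Big(l^6+\frac ng\log(g+1)\Big)
\]
further queries. If $g=1$, each of them contains at most two balls outside $Y$.
\end{lemma}

\begin{proof}
Peel $S_1,\dots,S_h$ from $Y$. Run Algorithm FF on $S=S_1$ and $T=S_2\cup\dots\cup S_{h-1}$. Run Algorithm SEL with the resulting sets on $X=B\setminus(S_1\cup\dots\cup S_h)$, and let $x$ be its output. Note that $x\notin S_h$. Query $S_h\cup\{x\}$ and output the answer. The claims about the queries follow from the descriptions above.

If $S_h$ is balanced, then so are all the $S_i$ by Observation~\ref{obs:peel}~(ii). Both algorithms then have valid inputs. Since $B\setminus X$ is balanced, $x$ is a non-minority ball of $B$, and the last answer has the color of $x$.

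If $S_h$ is not balanced, then the last answer has the majority color of $S_h$, whatever $x$ is. The other color occurs at most $lh$ times in $Y$, hence at most $n/2$ times in $B$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

We recall each theorem before proving it. The first proof uses Theorem~\ref{thm:lower}, which is proved independently right after it.

\medskip
\noindent\textbf{Theorem~\ref{thm:adapt}.} \textit{If $q\ge2$ and $n\ge Cq^8$, then $A_q(n)=\Theta(\frac nq\log q)$.}

\begin{proof}
We start with the upper bound. Query $\lfloor n/q\rfloor$ disjoint groups of $q$ balls.

\smallskip
\textbf{Case 1:} $q=2l+1$. Let $R$ be the set of the answers. Divide $R$ into buckets of $2lh$ balls, leaving fewer than $2lh$ balls out, and let $Y$ be the union of the shells of the buckets. So far we have used at most $2n/q$ queries, and $2lh\le|Y|\le n/(qh)$ if $C$ is large.

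We claim that $Y$ is a witness. Suppose that color $0$, say, occurs at most $lh$ times in $Y$. Then all but at most $lh$ buckets have a shell without color $0$. By Observation~\ref{obs:peel}~(i), these buckets consist of balls of color $1$. Thus $n/q-O(q^6)$ groups have an answer of color $1$, and each of them contains at least $(q+1)/2$ balls of color $1$. Therefore
\[
c(B)\ge\frac n2+\frac n{2q}-O(q^7)\ge\frac n2,
\]
as claimed. Lemma~\ref{lem:witness} with $g=l$ finishes the search with $O(\frac nq\log q)$ queries.

\smallskip
\textbf{Case 2:} $q=2l$. First we look for a tie. If no group is a tie, let $R$ again be the set of the answers. Following \cite{G}, query $q$ balls of $R$, and keep replacing the answer by a new ball of $R$ until a tie occurs or $R$ is used up. Suppose that no tie occurs. A color with at least $l+1$ balls in one query has at least $l$ balls in the next one, so all these answers have the same color. This color has at least $l+1$ balls in each of at least $n/q-q$ groups. As $(l+1)(n/q-q)\ge n/2$, any of these answers is a non-minority ball.

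So assume that we have found a balanced set $S$ of size $q$. Fix $a\in S$ and name its color $1$. For $x\notin S$, the set $(S\setminus\{a\})\cup\{x\}$ is a tie if and only if $c(x)=1$. Thus one query gives the color of any ball outside $S$. Exchanging a ball of known color with each ball of $S$ in turn, we also learn the colors in $S$.

Split $B\setminus S$ into blocks of size $l$, one of them possibly smaller. For a block $G$ and $1\le j\le|G|$, query $G$ together with $l-j$ balls of color $1$ and $l+j-|G|$ balls of color $0$ from $S$. A tie means $c(G)=j$. Otherwise the color of the answer, which costs at most one more query, tells whether $c(G)>j$. A binary search finds $c(G)$ with at most $2\lceil\log(l+1)\rceil$ queries. Hence $O(\frac nq\log q)$ queries give $c(B)$, and we output a suitable ball of $S$.

\smallskip
For large $q$ the lower bound follows from Theorem~\ref{thm:lower}. For bounded $q$ it is enough to note that $A_q(n)\ge(n/2-1)/q$. Indeed, answer as if all balls had color $0$. If fewer than $n/2-1$ balls are queried, then the output is a minority ball when all other unqueried balls get color $1$.
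\end{proof}

The adversary of the next proof resists a binary search in two stages. Until the number of ones in a set is known up to an error of about $\sqrt q$, it adjusts the probabilities with which the balls get color $1$. Afterwards it relies on the random fluctuation of the colors. Each stage accounts for about $\frac12\log q$ queries per $q$ balls. The device of revealing a whole query when something improbable happens in it resembles the density-restoring steps of lifting theorems \cite{GPW}.

\medskip
\noindent\textbf{Theorem~\ref{thm:lower}.} \textit{If $q\ge q_0(\varepsilon)$ and $n\ge q^5$, then more than $(1-\varepsilon)\frac nq\log q$ threshold queries are needed to find a non-minority ball.}

\begin{proof}
Fix $0<\varepsilon<1$ and write $L=\log q$. The notation $o(\cdot)$ and the phrase ``with high probability'' refer to $q\to\infty$, uniformly in $n\ge q^5$. Suppose that an algorithm uses $d=\lfloor(1-\varepsilon)nL/q\rfloor$ queries; if it stops earlier, we add empty ones. Put
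\[
s=\lceil q/L^2\rceil,\qquad \lambda=L^6/\sqrt q,\qquad \eta=1/L^2.
\]

\textbf{The adversary.} Every ball $i$ has two independent uniform random numbers $U_i,V_i\in[0,1]$ and an interval $I_i$, which is initially $[\frac14,\frac34]$. Let
\[
p_i(\theta)=(1-\theta)\min I_i+\theta\max I_i.
\]
To \emph{freeze} $i$ is to replace $I_i$ by the single point $p_i=p_i(V_i)$. From then on $i$ has a color, namely $c(i)=1$ if $U_i\le p_i$ and $c(i)=0$ otherwise. Balls that are not frozen are \emph{open}. To \emph{expose} a ball is to freeze it, if it is open, and to mark $U_i$ as read. To \emph{close} a query is to expose all its balls and answer truthfully, showing the first ball of each color present. A query that \emph{fails} in the steps below is closed.

A query $(Q,t)$ is handled as follows.

\smallskip
\textbf{Step 1.} If $Q$ has at most $2s$ unexposed balls, close it. Otherwise expose its first $s$ unexposed balls. If they all have the same color, the query fails. If not, the first ball of each color among them will be shown in the answer. Go to Step 2 if $Q$ has at most $s$ open balls, and to Step 3 otherwise.

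\smallskip
\textbf{Step 2.} Freeze the open balls of $Q$. If $|c(Q)-t|\le1$, call the query \emph{tight} and close it. Otherwise answer truthfully.

\smallskip
\textbf{Step 3.} Let $f(\theta)$ be the sum of $c(i)$ over the exposed balls of $Q$ and of $p_i(\theta)$ over the unexposed ones. This is a linear function of $\theta$; let $\theta^*$ be the real number with $f(\theta^*)=t$. Divide $[0,1]$ into the part $J_-$ below $\theta^*-\eta$, the part $J_+$ above $\theta^*+\eta$, and the rest $J_0$. Choose one of the three parts, each with probability equal to its length, and call it $J$. For every open $i\in Q$, replace $I_i$ by the closure of $p_i(J)$.
\begin{itemize}
\item If $J=J_0$, the query fails.
\item If $J=J_+$, let $K$ be the number of $i\in Q$ with $U_i\le\min I_i$. The answer is ``larger'' if $K>t+1$, and the query fails otherwise.
\item If $J=J_-$, let $K$ be the number of $i\in Q$ with $U_i\le\max I_i$. The answer is ``smaller'' if $K<t-1$, and the query fails otherwise.
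\end{itemize}
Before answering or closing, freeze every open ball whose interval has become shorter than $\lambda$, and call it \emph{worn}.

\smallskip
Open balls thus have intervals of length at least $\lambda$ whenever a query arrives, so the slope of $f$ is at least $s\lambda$. After the last query we freeze all open balls and obtain a coloring $c$. Since intervals only shrink, all answers are correct for $c$. Moreover, all shown balls are exposed, and
\begin{equation}\label{eq:slack}
|c(Q)-t|>1\quad\text{for every query $(Q,t)$ that contains an unexposed ball.}
\end{equation}

Let $b$, $\tau$ and $w$ be the numbers of failing queries, tight queries and worn balls. Step 1 exposes at most $2sd$ balls, apart from failures. A ball that gets exposed in Step 2 is either worn or one of the at most $sd$ balls frozen in Step 2 of some query. Hence the number of exposed balls is at most
\begin{equation}\label{eq:exposed}
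3sd+qb+\min(w,q\tau).
\end{equation}

\textbf{Records.} The \emph{record} of a run is a word of length $d$ over seven letters. A tight query gets the letter $\mathsf T$. A failing query gets $\mathsf F_1$ if it fails in Step 1, and $\mathsf F_0$, $\mathsf F_+$ or $\mathsf F_-$, according to $J$, if it fails in Step 3. The remaining closed queries get $+$. All other queries get $+$ or $-$ according to the answer.

For a word $\rho$, the \emph{$\rho$-run} is the following modified process. It uses the same $U_i$ and $V_i$. But it takes from $\rho$ the choice of $J$, the decision whether a query is tight or fails, and the answer ``larger'' or ``smaller'' to every query that is not closed. It is abandoned if a letter does not fit the current situation. The $\rho$-run looks at $U_i$ only when it exposes $i$. Therefore, given its past and all the $V_i$, the numbers $U_i$ of the unexposed balls are always independent and uniform.

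Let $G_\rho$ be the event that the $\rho$-run is not abandoned, and that the conditions asserted by its letters $\mathsf T,\mathsf F_1,\mathsf F_+,\mathsf F_-$ really hold. Let $\omega_\rho\le1$ be the product of the lengths of the parts $J$ chosen in the $\rho$-run. Given all $U_i$ and $V_i$, the true run has record $\rho$ with probability at most $\omega_\rho\mathbf 1_{G_\rho}$. If it has record $\rho$, it coincides with the $\rho$-run.

We bound the probability of each asserted condition, given the past of the $\rho$-run.
\begin{itemize}
\item For $\mathsf T$, the number $c(Q)$ is a constant plus a sum of more than $s$ independent Bernoulli variables with parameters in $[\frac14,\frac34]$. It lies within distance $1$ of $t$ with probability at most $\pi$, where $\pi=O(1/\sqrt s)=O(L/\sqrt q)$.
\item For $\mathsf F_1$, the probability is at most $2(3/4)^s\le e^{-L^4}$.
\item For $\mathsf F_+$, the mean of $K$ is at least $f(\theta^*+\eta)\ge t+\eta s\lambda\ge t+L^2\sqrt q$. By Hoeffding's inequality \cite{H}, we have $K\le t+1$ with probability at most $e^{-L^4}$. The case of $\mathsf F_-$ is symmetric.
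\end{itemize}
Each of these conditions concerns only balls that are exposed by the end of the same query. So if $\rho$ has $\tau(\rho)$ letters $\mathsf T$ and $b'(\rho)$ letters from $\{\mathsf F_1,\mathsf F_+,\mathsf F_-\}$, successive conditioning gives
\begin{equation}\label{eq:forced}
\Prob(G_\rho)\le\pi^{\tau(\rho)}e^{-L^4b'(\rho)}.
\end{equation}

We now prove that each of the following four statements holds with high probability.

\smallskip
\textbf{(a)} $b\le d/L^{3/2}$.

The expected number of letters $\mathsf F_0$ is at most $2\eta d=2d/L^2$. By Markov's inequality there are at most $d/(2L^{3/2})$ of them with high probability. By \eqref{eq:forced}, the probability that there are more than $d/(2L^{3/2})$ other failures is at most $7^d\exp(-L^{5/2}d/2)=o(1)$.

\smallskip
\textbf{(b)} $\min(w,q\tau)\le(1-\varepsilon/2)n$.

Put $\tau_0=(1-\varepsilon/2)n/q$. Each choice of $J$ multiplies the lengths of at most $q$ intervals by $|J|$, and the interval of a worn ball has shrunk in this way from length $1/2$ to less than $\lambda$. So a $\rho$-run with $w$ worn balls satisfies $\omega_\rho^q\le(2\lambda)^w$. Together with \eqref{eq:forced}, this gives
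\[
\Prob(\text{the record is }\rho\text{ and }w\ge q\tau_0)\le(2\lambda)^{\tau_0}\pi^{\tau(\rho)}.
\]
The number of words that satisfy (a) and have exactly $j$ letters $\mathsf T$ is at most $2^{(1+o(1))d}\binom dj$. For $j\ge\tau_0$ we have $\binom dj\le(ed/j)^j\le(eL)^j$. Hence the probability that (a) holds but (b) does not is at most
\[
2^{(1+o(1))d}(2\lambda)^{\tau_0}\sum_{j\ge\tau_0}(eL\pi)^j\le 2^{(1+o(1))d}(2eL\pi\lambda)^{\tau_0}.
\]
Since $2eL\pi\lambda=q^{-1+o(1)}$, the logarithm of the right-hand side is at most
\[
\frac{nL}{q}\Big((1-\varepsilon)-\big(1-\frac\varepsilon2\big)+o(1)\Big),
\]
which tends to $-\infty$.

\smallskip
\textbf{(c)} Each color has at least $\varepsilon n/15$ unexposed balls.

We have $sd=o(n)$, and (a) gives $qb=o(n)$. By (b) and \eqref{eq:exposed}, at least $\varepsilon n/3$ balls are unexposed with high probability. At the end of a $\rho$-run the colors of the unexposed balls are independent, and each color has probability at least $1/4$. So the probability that there are at least $\varepsilon n/3$ such balls, but fewer than a fifth of them have a given color, is $e^{-\Omega(\varepsilon n)}$. A union bound over the two colors and the $7^d=e^{o(n)}$ words proves (c).

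\smallskip
\textbf{(d)} $|c(B)-n/2|\le q\sqrt n$.

For $0\le j\le d$, let $M_j$ be the sum over all balls $i$ of the probability that a uniform point of $I_i$ is at least $U_i$, where $I_i$ is taken after the $j$th query. The choice of $J$ and the freezing of a ball both preserve the distribution of a uniform point of $I_i$. Hence, given all the $U_i$, the sequence $M_0,\dots,M_d,c(B)$ is a martingale. The variable $M_0$ has mean $n/2$ and variance at most $n/4$. Each query changes $M_j$ by at most $q$, and the final freezing adds variance at most $n/4$. Thus $c(B)$ has mean $n/2$ and variance at most $n/2+q^2d\le2nqL$. Chebyshev's inequality gives (d).

\smallskip
\textbf{Conclusion.} Fix a run in which (c) and (d) hold, and let $z$ be the output of the algorithm. Since $dq\le nL$, at most $\varepsilon n/30$ balls lie in more than $30L/\varepsilon$ queries. By (c), at least $\varepsilon n/31$ unexposed balls other than $z$ have the color of $z$ and lie in at most $30L/\varepsilon$ queries. Among these we can greedily choose a set $Z$ that meets every query in at most one ball and has size
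\[
|Z|\ge\frac{\varepsilon^2n}{930\,qL}>q\sqrt n,
\]
where we used $n\ge q^5$. Change the color of the balls of $Z$. By \eqref{eq:slack} all answers remain correct, and by (d) the ball $z$ becomes a minority ball. So the algorithm is wrong.
\end{proof}

In the non-adaptive case we cannot construct a witness from the answers step by step. Instead, we show that one member of a fixed family of $n$ small sets is always a witness.

\medskip
\noindent\textbf{Theorem~\ref{thm:nonadapt}.} \textit{(i) If $q\ge3$ is odd, then $N_q(n)=\Theta_q(n^3)$. (ii) If $q\ge4$ is even, then $N_q(n)=\Theta_q(n^2)$.}

\begin{proof}
The lower bound in (i) and the upper bound in (ii) are contained in \eqref{eq:old}. We prove the other two bounds for large $n$.

\smallskip
(i) Let $q=2l+1$ and $M=\max(10^4,24lh)$. There are sets $W_1,\dots,W_n\subseteq B$ of size $M$ with the following property:
\begin{equation}\label{eq:sampler}
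\text{if }|A|\ge\frac n6,\text{ then }|W_i\cap A|<\frac M{12}\text{ for at most }\frac n{100}\text{ indices }i.
\end{equation}
Indeed, choose them independently and uniformly. For fixed $A$ and $i$, Hoeffding's inequality for sampling without replacement \cite{H} bounds the probability of $|W_i\cap A|<M/12$ by $e^{-M/72}$. Summing over $A$ and over the set of bad indices, we see that \eqref{eq:sampler} is violated with probability at most $4^ne^{-Mn/7200}<1$.

Add $\lceil n/M\rceil$ further sets of size $M$ that cover $B$, and call all these sets \emph{windows}. We ask every $q$-set that lies in the union of three windows. These are $O_q(n^3)$ queries.

We claim that, whatever the answers are, some $W_i$ is a witness. Suppose not. Then for every $i\le n$ there is a coloring consistent with the answers that has a color class $A_i$ with
\[
|A_i|>n/2\qquad\text{and}\qquad|A_i\cap W_i|\le lh.
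\]
Choose six indices independently and uniformly from $\{1,\dots,n\}$. For any one of them, $i$, and any two of the other five, $j$ and $j'$, property \eqref{eq:sampler} shows that the event
\[
|A_j\cap A_{j'}|\ge n/6\quad\text{and}\quad|W_i\cap A_j\cap A_{j'}|<M/12
\]
has probability at most $1/100$. There are $60$ such events, so we can fix six indices for which none occurs.

Among any three sets of size more than $n/2$, two have at least $n/6$ common balls. By the Ramsey number $R(3,3)=6$, three of our six sets pairwise have at least $n/6$ common balls. Call them $A_1,A_2,A_3$. Then $W_1$ contains at least $M/12-lh\ge l$ balls of $(A_2\cap A_3)\setminus A_1$, and the same holds with the indices permuted. Form a set $Q$ from
\begin{itemize}
\item $l$ balls of $W_1\cap A_2\cap A_3$ outside $A_1$,
\item $l$ balls of $W_2\cap A_1\cap A_3$ outside $A_2$,
\item one ball of $W_3\cap A_1\cap A_2$ outside $A_3$.
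\end{itemize}
The set $Q$ is one of our queries. Each of $A_1,A_2,A_3$ contains at least $l+1$ of its balls, so the answer to $Q$ lies in $A_1\cap A_2\cap A_3$. But no ball of $Q$ does. This contradiction proves the claim. (For $q=3$, such a triple of balls is the obstruction used in \cite{G}.)

Whether a window is a witness can be decided from the answers, by examining all consistent colorings. Take a window $Y$ that is a witness, and apply Lemma~\ref{lem:witness} with $g=1$. Each query of that algorithm has at most two balls outside $Y$. Hence it lies in the union of three windows, and we already have its answer. So we can show a non-minority ball.

\smallskip
(ii) Let $n\ge30$, and consider a family of at most $n^2/(20q^2)$ queries. Call two balls \emph{neighbors} if some query contains both. At least $n/2$ balls lie in at most $n/(10q)$ queries, and each of these has at most $n/10$ neighbors. Choose four of them, $z_1,z_2,z_3,z_4$, no two of which are neighbors. Let $R$ be a set of $\lceil n/2\rceil-3$ other balls that contains all their neighbors.

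Give color $1$ to $R$, and color $0$ to the remaining balls other than the $z_i$. A query containing some $z_i$ has $q-1>q/2$ balls in $R$, and we answer it with one of these. We answer the other queries according to the colors just fixed. These answers are correct for any colors of the $z_i$. If all four have color $1$, then the balls of color $0$ are minority balls. If exactly two have color $1$, then these two and the balls of $R$ are minority balls. Thus every ball is a minority ball in some consistent coloring, and $N_q(n)>n^2/(20q^2)$.
\end{proof}

\section{Remarks on other models}
\label{sec:rem}

\subsection*{Medians of real numbers}

Let $q$ be odd, and suppose that the input is a sequence of $n$ real numbers, not necessarily distinct. An element is a \emph{median} of a set if at least half of the set is not larger and at least half is not smaller than it. A query consists of $q$ indices, and the answer is the index of a median among them. For distinct numbers, sorting with such queries was studied by Johnson and M\'esz\'aros \cite{JM}. For sequences of zeros and ones, it is observed in \cite{G} that finding a median is the same as finding a non-minority ball. The equivalence extends to all inputs.

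\begin{corollary}\label{cor:median}
For odd $q\ge3$, finding a median of $n$ real numbers takes $\Theta(\frac nq\log q)$ adaptive queries if $n\ge Cq^8$, and $\Theta_q(n^3)$ non-adaptive queries.
\end{corollary}

\begin{proof}
The lower bounds hold already for zeros and ones. For the upper bounds, run an algorithm for the non-minority problem, and let $v$ be the value of its output. A median of a query is a majority ball in every coloring that separates the small numbers from the large ones. So the output is a non-minority ball in every such coloring. Separating just below $v$ and just above $v$, we see that at least $n/2$ numbers are at least $v$ and at least $n/2$ are at most $v$.
\end{proof}

\subsection*{Answers that are bits}

In the model of Posobin described in Section~\ref{sec:intro} we obtain the exact leading term.

\begin{corollary}\label{cor:posobin}
As $q\to\infty$ with $n\ge q^5$, the number of adaptive queries of the form ``are at least $t$ of these at most $q$ bits equal to $1$?'' needed to compute the majority of $n$ bits is $(1+o(1))\frac nq\log q$.
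\end{corollary}

\begin{proof}
The upper bound is from \cite{P}. For the lower bound, note that such a query can be simulated by a threshold query. Once the value of the majority function is known, $\lceil n/q\rceil$ further threshold queries covering $B$ show a ball of that color. Now apply Theorem~\ref{thm:lower}.
\end{proof}

\subsection*{Open problems}

$\bullet$ We have not determined the leading constant of $A_q(n)$. For even $q\to\infty$ our proofs place the ratio of $A_q(n)$ to $\frac nq\log q$ between $1-o(1)$ and $4+o(1)$. Does hiding the color of the answer cost a constant factor compared with Corollary~\ref{cor:posobin}?

\medskip
\noindent
$\bullet$ Theorem~\ref{thm:adapt} assumes $n\ge Cq^8$. For odd $q$ and $n$ close to $2q$, is $A_q(n)$ bounded by a polynomial in $q$?

\medskip
\noindent
$\bullet$ The linear bounds of \cite{CGP} also cover any fixed number of colors and plurality answers. Can they be improved to $O(\frac nq\log q)$, with a constant depending only on the number of colors?

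\end{document}
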